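\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\def\phi{\varphi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Point sources in parabolic equations with time-dependent coefficients]{Optimal Stability Estimates for Point Sources in Parabolic Equations with Time-Dependent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the number, locations and time-dependent amplitudes of separated point sources in a parabolic equation, in any dimension $d\geq2$, from the $L^2$ trace of the solution on an arbitrary open part of the boundary. The initial state is unknown, the sources may stay active, and all coefficients may depend on space and time. We show that the stability of the locations is governed by the Gevrey order $\sigma$ of the coefficients in time. It is Lipschitz for $\sigma<2$ and H\"older for $\sigma=2$, and for $\sigma>2$ the modulus of continuity is $\exp(-c|\ln\eps|^{2/\sigma})$. Amplitudes bounded in $H^r$ are recovered at the rate $|\ln\eps|^{-2r}$ on compact subintervals of the observation period. All these rates are optimal. In particular, a smooth time-dependent drift can destroy every H\"older estimate for the location of a single source.\\
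\textbf{Key words}: point sources, partial boundary data, optimal stability, Gevrey class, Carleman estimate.

\medskip
\noindent{\bf Mathematics subject classification 2020:} 35R30, 35K20.
\end{abstract}
\maketitle

\section{Introduction}

Locating the origin of a contaminant from concentration records is a basic task in the monitoring of air and water. In practice the sensors cover a small region, recording starts after the release has begun, and the release may continue when recording stops. The wind or current that carries the contaminant also changes with time. This paper examines how these features affect the stability of the identification.

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected open set with $C^2$ boundary and outward unit normal $\nu$, and let $T>0$. We consider
\begin{equation}\label{eq1}
\left\{\begin{aligned}
Pu:=\partial_tu-\nabla\cdot(a\nabla u)+A\cdot\nabla u+\mu u&=F:=\sum_{k=1}^N\lambda_k(t)\delta_{x_k}&&\mbox{in }\Omega\times(0,T),\\
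a\nabla u\cdot\nu&=0&&\mbox{on }\partial\Omega\times(0,T).
\end{aligned}\right.
\end{equation}
The diffusion matrix $a(x,t)$, the drift $A(x,t)$ and the reaction coefficient $\mu(x,t)$ are known. No initial condition is prescribed. Given a nonempty open set $S\subset\partial\Omega$, we wish to determine $N$, the points $x_k\in\Omega$ and the amplitudes $\lambda_k\in L^2(0,T)$ from $u|_{S\times(0,T)}$.

Uniqueness for problems of this kind goes back to El Badia and Ha-Duong \cite{EH}; see \cite{ABE,AE} for moving sources. Komornik and Yamamoto \cite{KY} estimated the locations when the amplitudes are known. Our starting point is the work of Huang, Jin, Kian and Triki \cite{HJKT}. For one source and $d=2,3$, they proved a Lipschitz estimate for the location and an estimate of order $|\ln\eps|^{-2}$ for the amplitude, where $\eps$ is the data error. For $N$ sources in the plane, under additional conditions, they obtained the H\"older exponent $1/N$ for the locations. Their results require constant coefficients, a known initial state, data on all of $\partial\Omega$, and sources that are switched off before time $T$. They leave open the treatment of several sources in space, of partial data, of variable coefficients and of sources that stay active. For partial data they expect only logarithmic stability.

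L\"u and Wang \cite{LW}, in a study of stochastic equations, have since replaced the exponent $1/N$ by $1$ for $d=2,3$ and recovered one weighted mean of each of the $N$ amplitudes. They keep the four requirements listed above. Qiu and Yu \cite{QY} allow a space-dependent potential and prove estimates in optimal transport distances, for full boundary data and nonnegative band-limited amplitudes that are switched off. These works use adjoint solutions of the form $e^{-pt}v(x)$, which are not available when the coefficients depend on time.

We remove all four requirements, for any number of separated sources and every $d\geq2$. The locations remain Lipschitz stable if the coefficients are of Gevrey order $\sigma<2$ in time, and in particular if they are independent of time or analytic in time. For $\sigma\geq2$ this is false, and we find the optimal modulus of continuity. The loss comes from a resonance: a rapid oscillation of the amplitude, almost invisible by itself, combines with an oscillation of the drift and imitates a displacement of the source.

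Several ideas in the proof come from earlier work. We use the Carleman estimate of Fursikov and Imanuvilov \cite{FI} and move it to negative norms by duality, in the manner of \cite{IY}. Fourier multipliers in time were combined with Carleman estimates by Tataru \cite{Ta} and, for Gevrey coefficients, by Filippas, Laurent and L\'eautaud \cite{FLL}. Our approximate adjoint solutions follow H\"ormander's complex phase construction \cite[Chapter VI]{Ho}, and the final iteration is of Lebeau--Robbiano type \cite{LR,Mi}. From \cite{HJKT} we take the use of test functions that vanish at one of two competing locations, and the frequency splitting for the amplitudes. The Gevrey order two is also known to be critical for output tracking of the heat equation; see \cite{DL}.

Section \ref{sec:main} states and discusses the results. Section \ref{sec:prelim} develops the tools, and Section \ref{sec:proof} contains the proofs.

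\section{Main results}\label{sec:main}

The coefficients are real and smooth on $\R^d\times[0,T]$, and $a$ is symmetric and uniformly positive definite. We assume that they are of Gevrey order $\sigma\in[1,\infty)$ in time: for each multi-index $\alpha$ there is $C_\alpha$ such that
\begin{equation}\label{gev}
|\partial_x^\alpha\partial_t^j(a,A,\mu)|\leq C_\alpha^{j+1}(j!)^\sigma,\qquad j\geq0.
\end{equation}
We write $H^{2,1}=L^2_tH^2_x\cap H^1_tL^2_x$. A \emph{solution} of \eqref{eq1} is a function $u\in L^2_{loc}(0,T;L^1(\Omega))$ that satisfies the equation in the sense of distributions, is locally in $H^{2,1}$ on $(\overline\Omega\setminus\{x_1,\ldots,x_N\})\times(0,T)$, and satisfies the boundary condition. This includes the transposition solutions used in \cite{HJKT}, by Theorem 3.1 there.

We fix a compact set $K\subset\Omega$ and $\delta_0>0$. A subset of $K$ is called \emph{separated} if its points are at mutual distance at least $\delta_0$.

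\subsection{Recovery of the locations and the amplitudes}

\begin{Thm}\label{t1}
Assume \eqref{gev}. Let $I\subset(0,T)$ be a compact interval and let $r,r_\star,M>0$. For $j=1,2$, let $u^j$ be a solution of \eqref{eq1} with source $\sum_{k=1}^{N_j}\lambda_k^j\delta_{x_k^j}$, where the points $x_1^j,\ldots,x_{N_j}^j\in K$ are separated and
\begin{equation}\label{apriori}
\norm{\lambda_k^j}_{H^r(0,T)}\leq M,\qquad\norm{\lambda_k^j}_{L^2(I)}\geq r_\star.
\end{equation}
Set $\eps=\norm{u^1-u^2}_{L^2(S\times(0,T))}$. There exist $C,c>0$ and $\eps_0\in(0,1)$, depending only on $\Omega,S,T,K,\delta_0,I,r,r_\star,M$ and the coefficients, with the following property. If $\eps\leq\eps_0$, then $N_1=N_2$ and, after relabeling,
\begin{align}
\max_k|x_k^1-x_k^2|&\leq C\begin{cases}\eps,&\sigma<2,\\ \eps^c,&\sigma=2,\\ \exp(-c|\ln\eps|^{2/\sigma}),&\sigma>2,\end{cases}\label{loc}\\
\max_k\norm{\lambda_k^1-\lambda_k^2}_{L^2(I)}&\leq C|\ln\eps|^{-2r}.\label{amp}
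\end{align}
\end{Thm}

The initial states of $u^1$ and $u^2$ may differ, and no bound on them is assumed. For $r=1$ and $\sigma<2$, the rates are those of \cite[Theorem 2.1]{HJKT}. Thus neither partial data nor the presence of several separated sources weakens them.

With partial data, the sources have to stay away from $\partial\Omega$. Indeed, consider the heat equation in a smooth domain and let $y\in\partial\Omega\setminus\overline S$. The Neumann heat kernel has zero normal derivative at $y$, so equal sources at $y-h\nu$ and $y-2h\nu$ give data that differ by $O(h^2)$. The condition $d\geq2$ is needed as well, since uniqueness fails for several sources on an interval \cite{ABE}.

\subsection{An estimate without a priori bounds}

Theorem \ref{t1} follows from a linear inequality. Fix an integer $m>d/2+1$. Let $\Pi_s$ be the orthogonal projection in $L^2(0,T)$ onto the modes $e^{2\pi int/T}$ with $|n|\leq s^2$.

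\begin{Thm}\label{t2}
Assume \eqref{gev} and let $\chi\in C_0^\infty(0,T)$ be of Gevrey order $3/2$. There exist $C,c>0$, depending only on $\Omega,S,T,K,\delta_0,m,\chi$ and the coefficients, with the following property. Let $u$ be a solution of \eqref{eq1}, where $\{x_1,\ldots,x_N\}$ is the union of two separated subsets of $K$ and $\lambda_k\in L^2(0,T)$. Then, for all $s\geq1$,
\begin{equation}\label{lin}
\norm{\Pi_s(\chi F)}_{L^2(0,T;H^{-m}(\R^d))}\leq Ce^{Cs}\norm{u}_{L^2(S\times(0,T))}+C\varrho(s)\norm{F}_{L^2(0,T;H^{-m}(\R^d))},
\end{equation}
where $\varrho(s)=0$ if $\sigma<2$ and $\varrho(s)=\exp(-cs^{2/\sigma})$ if $\sigma\geq2$.
\end{Thm}

The constants stay bounded when a point of one set approaches a point of the other. This uniformity is what yields the Lipschitz estimate.

In the setting of \cite[Theorems 2.1 and 2.3]{HJKT}, the difference $u^1-u^2$ extends by zero to negative times, and the amplitudes vanish after some $T_0<T$. We may then apply Theorem \ref{t2} on $(-T,T)$ with $\chi=1$ on $[0,T_0]$. For $x^1,x^2\in K$, the argument of Section \ref{ss:t1} gives both conclusions of those theorems under their hypotheses on the amplitudes, with $\norm{u^1-u^2}_{L^2(S\times(0,T))}$ as the only data.

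\subsection{Optimality of the rates}

A rate better than Lipschitz is impossible, because the data depend smoothly on the locations. The other rates are optimal already for one nonnegative source that is switched off, with zero initial state and data on the whole boundary.

\begin{Thm}\label{t3}
Let $a=\mathrm{Id}$, $\mu=0$, $y\in\Omega$, and let $0\leq\lambda\in C_0^\infty(0,T)$ be nonzero and of Gevrey order $2$. For a source $\lambda_j\delta_{y_j}$, denote by $\eps_j$ the distance in $L^2(\partial\Omega\times(0,T))$ between the solutions with zero initial state and sources $\lambda\delta_y$ and $\lambda_j\delta_{y_j}$.
\begin{enumerate}
\item[(i)] For every $\sigma\geq2$ and every $c>0$, there exist a drift $A=A(t)$ satisfying \eqref{gev}, points $y_j\to y$ and nonnegative amplitudes $\lambda_j\to\lambda$ in $C_0^\infty(0,T)$ such that $0<\eps_j\to0$ and
\[
|y_j-y|\geq\exp(-c|\ln\eps_j|^{2/\sigma}).
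\]
\item[(ii)] Let $A=0$, $y_j=y$ and $r>0$. There exist $c>0$ and nonnegative amplitudes $\lambda_j$, bounded in $H^r(0,T)$, supported in $\operatorname{supp}\lambda$ and converging to $\lambda$ in $L^2(0,T)$, such that $0<\eps_j\to0$ and
\[
\norm{\lambda_j-\lambda}_{L^2(0,T)}\geq c|\ln\eps_j|^{-2r}.
\]
Without the condition on the supports, the lower bound can be taken to be $c|\ln\eps_j|^{-r}$.
\end{enumerate}
\end{Thm}

For $\sigma=2$, part (i) says that the H\"older exponent can be arbitrarily small. For $\sigma>2$ it excludes every H\"older estimate. The only change from the equation of \cite{HJKT} is that the vector $A$ depends on time. The last assertion of (ii) shows that $I$ cannot be replaced by $(0,T)$ in \eqref{amp} when the sources stay active.

\section{Preliminary properties}\label{sec:prelim}

Fix $\chi$ as in Theorem \ref{t2}. We rescale time so that $T=2\pi$ and set $\T=\R/2\pi\mathbb Z$. Since the Gevrey classes increase with $\sigma$, we may assume $\sigma\geq3/2$. Choose $t_0>0$ with $\operatorname{supp}\chi\subset[2t_0,T-2t_0]$. The equation will be used only for $t\in[t_0,T-t_0]$. By means of a Gevrey cut-off, we therefore replace $(a,A,\mu)$ by $(\mathrm{Id},0,0)$ near $t=0$ and $t=T$, and regard the coefficients as periodic. Pairings $\langle\cdot,\cdot\rangle$ are bilinear, and
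\[
P^*v=-\partial_tv-\nabla\cdot(a\nabla v+Av)+\mu v,\qquad P_0=\partial_t-\nabla\cdot(a\nabla\,\cdot\,).
\]
Inequalities involving the parameter $s$ are asserted for $s\geq s_0$. The threshold $s_0$ and all constants are independent of $u$ and $F$.

\subsection{Fourier multipliers and cut-offs in time}

Let $\kappa=\min(1/2,1/\sigma)$ and $b>0$. Define $Q_se^{int}=q_s(n)e^{int}$, where
\[
q_s(n)=\exp\big(-b(|n|^\kappa-s^{2\kappa})_+\big).
\]
Then $q_s\leq q_{2s}\leq1$ and $\Pi_sQ_s=\Pi_s$. For a function $f$ on $\T$ with Fourier coefficients $\hat f(j)$, set
\[
[f]_s=\sum_{j\in\mathbb Z}(1+|j|)e^{\varpi_s(j)}|\hat f(j)|,\qquad\varpi_s(j)=b\min(|j|^\kappa,|j|/s).
\]
We identify $f$ with the operator of multiplication by $f$ and write $f^\pm=Q_s^{\pm1}fQ_s^{\mp1}$.

\begin{lem}\label{l1}
We have $[fg]_s\leq[f]_s[g]_s$. In the operator norm of $L^2(\T)$, with values in any Hilbert space,
\[
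\norm{f^\pm}\leq[f]_s,\qquad\norm{f^\pm-f}\leq\frac bs[f]_s,\qquad\norm{(e^f)^\pm}\leq\exp\Big(\max_\T\re f+\frac bs[f]_s\Big).
\]
\end{lem}
\begin{proof}
The function $\varpi_s$ is increasing and concave in $|j|$, hence subadditive. This gives the product estimate. The function $x\mapsto(|x|^\kappa-s^{2\kappa})_+$ is $\kappa$-H\"older with constant $1$ and Lipschitz with constant $1/s$, so
\[
|\ln q_s(n+j)-\ln q_s(n)|\leq\varpi_s(j).
\]
Hence $(e^{ijt})^\pm$ has norm at most $e^{\varpi_s(j)}$, and it differs from $e^{ijt}$ by at most $e^{\varpi_s(j)}-1\leq bs^{-1}|j|e^{\varpi_s(j)}$. Summing over $j$ gives the first two operator bounds. By the second one, the real part of the numerical range of $f^\pm$ is at most $\max\re f+bs^{-1}[f]_s$. Since $(e^f)^\pm=\exp(f^\pm)$, the third bound follows.
\end{proof}

If a family of functions $f$ satisfies uniform Gevrey bounds of order $\sigma$, then $|\hat f(j)|\leq Ce^{-c|j|^{1/\sigma}}$. Therefore
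\begin{equation}\label{adm}
[\partial_t^lf]_s\leq C_l,\qquad l\geq0,
\end{equation}
\emph{for every $b$ if $\sigma<2$, and for $b<c$ if $\sigma\geq2$}. We use \eqref{adm} for finitely many families, none of which depends on $b$. They consist of $\chi$, the spatial derivatives of the coefficients up to a fixed order, and the functions $k_1,k_2,1/Z_d$ in the proof of Proposition \ref{p2}. When $\sigma\geq2$, we take $b$ small enough for all of them.

Let $I_s=[t_0+1/\ln s,\,T-t_0-1/\ln s]$. Convolving the indicator of an interval with a mollifier of Gevrey order $3/2$ and of width comparable to $(\ln s)^{-2}$, we obtain $\eta_s$ with
\[
0\leq\eta_s\leq1,\quad\eta_s=1\mbox{ on }I_s,\quad\operatorname{supp}\eta_s\subset I_{2s},\quad|\hat\eta_s(j)|\leq C\exp\big(-c(|j|/\ln^2s)^{2/3}\big).
\]
For $|j|\leq s$ we have $\varpi_s(j)\leq b$. For $|j|>s$ we have $\varpi_s(j)\leq b|j|^{1/2}\leq\frac c2(|j|/\ln^2s)^{2/3}$. Thus
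\begin{equation}\label{eta}
[\partial_t^l\eta_s]_s\leq s^{o(1)}\quad\mbox{for each }l\geq0.
\end{equation}
Given $R\geq1$ and a solution $u$ of \eqref{eq1}, define
\[
\theta_s=\frac{e^{Rs\eta_s}-1}{e^{Rs}-1},\qquad\gamma_s=Rs\eta_s',\qquad u_s=\theta_su,\qquad F_s=\theta_sF.
\]
The function $\theta_s$ takes values in $[0,1]$, equals $1$ on $I_s$ and is supported in $I_{2s}$. Since $\theta_s'=\gamma_s(\theta_s+(e^{Rs}-1)^{-1})$, we have
\begin{equation}\label{us}
(P-\gamma_s)u_s=F_s+f_s\quad\mbox{in }\Omega\times\T,\qquad f_s=(e^{Rs}-1)^{-1}\gamma_su_{2s}.
\end{equation}

Fix $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near $K$. Let $Y$ be the Hilbert space of functions $g\in L^2(\Omega)$ with $\norm g_Y^2=\sum_{j=0}^m\norm{\zeta^jg}_{H^j(\Omega)}^2<\infty$. Its elements are $C^1$ near $K$, so every solution with sources in $K$ lies in $L^2_{loc}(0,T;Y')$. For distributions supported in $K$, the norms of $Y'$ and $H^{-m}(\R^d)$ are equivalent. We use the mutually dual norms
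\[
\norm w_s=\norm{Q_sw}_{L^2(\T;Y')},\qquad\norm g_s^*=\norm{Q_s^{-1}g}_{L^2(\T;Y)}.
\]
Apply Lemma \ref{l1} with $2s$ in place of $s$. Since $[\cdot]_{2s}\leq[\cdot]_s$ and $F_s=\theta_sF_{2s}$, the bound \eqref{eta} gives
\begin{equation}\label{next}
\norm{f_s}_s\leq e^{(1-R)s}\norm{u_{2s}}_{2s},\qquad\norm{F_s}_{2s}\leq e^s\norm{F_{2s}}_{2s}.
\end{equation}

Finally, let $v\in H^{2,1}(\Omega\times\T)$ be of class $L^2_tH^{m+2}_x\cap H^1_tH^m_x$ near the sources. Then
\begin{equation}\label{green}
\langle u_s,(P^*-\gamma_s)v\rangle=\langle F_s+f_s,v\rangle-\int_{\partial\Omega\times\T}u_s\,(a\nabla v+Av)\cdot\nu.
\end{equation}
To see this, split $v$ by a spatial cut-off. For the part near the sources, use \eqref{us} and the density of smooth functions. For the other part, integrate by parts.

\subsection{A Carleman estimate with singular sources}

By pushing a small piece of $S$ outwards, we obtain a bounded connected $C^2$ domain $\cO\supset\Omega$ that coincides with $\Omega$ near $\partial\Omega\setminus S$. Fix balls $\omega_0\Subset\omega\Subset\cO\setminus\overline\Omega$. In this subsection $\norm\cdot$ is the norm of $L^2(\cO\times\T)$. We use the standard variational theory of periodic parabolic problems \cite[Chapter 3]{LM}, and the $H^{2,1}$ regularity of their solutions for right-hand sides in $L^2$ \cite{DHP}.

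We recall the result of \cite[Chapter I, Lemmas 1.1 and 1.2]{FI}. There exist functions $\psi\in C^2(\overline\cO)$ with
\begin{equation}\label{psi}
\psi>0\mbox{ in }\cO,\qquad\psi=0\mbox{ on }\partial\cO,\qquad\nabla\psi\neq0\mbox{ in }\overline\cO\setminus\omega_0.
\end{equation}
Given such a $\psi$ and an interval $(t_1,t_2)$, fix $\rho$ large and put $\phi=e^{\rho\psi}$, $g(t)=(t-t_1)(t_2-t)$ and $\Psi=(\phi-e^{2\rho\max\psi})/g$. Then, for all large $\tau$ and all $w\in H^{2,1}(\cO\times(t_1,t_2))$ with $a\nabla w\cdot\nu=0$ on $\partial\cO$,
\begin{equation}\label{FI}
\int_{t_1}^{t_2}\!\!\int_\cO\frac{\tau^3}{g^3}|w|^2e^{2\tau\Psi}\leq C\int_{t_1}^{t_2}\!\!\int_\cO|P_0w|^2e^{2\tau\Psi}+C\int_{t_1}^{t_2}\!\!\int_\omega\frac{\tau^3}{g^3}|w|^2e^{2\tau\Psi}.
\end{equation}

\begin{lem}\label{l2}
Let $\Lambda>0$ and let $y_1,\ldots,y_J\in K$ be distinct. There exist $0<\delta<\min(1,\delta_0)/2$ and a finite family $\mathcal F\subset C^2(\overline\cO)\cap C^\infty(\cO)$ such that the balls $B(y_j,2\delta)$ are disjoint and contained in $\{\zeta=1\}$, and the following hold with $B_j=B(y_j,\delta)$.
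\begin{enumerate}
\item[(i)] For $\phi\in\mathcal F$ and $w\in H^{2,1}(\cO\times\T)$ with $a\nabla w\cdot\nu=0$ on $\partial\cO$,
\begin{equation}\label{carl}
s^{3/2}\norm{e^{s\phi}w}\leq C\norm{e^{s\phi}P_0w}+Cs^{3/2}\norm{e^{s\phi}w}_{L^2(\omega\times\T)}.
\end{equation}
\item[(ii)] For $\phi\in\mathcal F$, we have $a\nabla\phi\cdot\nabla\phi\geq4$ and $\nabla^2\phi\geq\Lambda|\nabla\phi|\,\mathrm{Id}$ on every $B_j$.
\item[(iii)] For all $j$ and $x,x'\in B_j$, some $\phi\in\mathcal F$ satisfies $\phi\leq\phi(x)$ on $\{x'\}\cup\bigcup_{i\neq j}B_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\psi$ satisfying \eqref{psi}. By approximation we may assume that it is smooth in $\cO$. Fix $j$ and $e\in\{\pm e_1,\ldots,\pm e_d\}$. Since $\Omega$ is connected and $d\geq2$, its compactly supported diffeomorphisms act transitively on $J$-tuples of distinct points. Composing $\psi$ with one of them, and then with a local rotation about $y_j$, we arrange that $\psi(y_j)>\psi(y_i)$ for $i\neq j$ and that $\nabla\psi(y_j)$ is a positive multiple of $e$.

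Next add $\Gamma\sum_i\chi_0((x-y_i)/\delta')|x-y_i|^2$ to $\psi$, where $0\leq\chi_0\in C_0^\infty(\R^d)$ equals $1$ near $0$. The values and gradients at the $y_i$ do not change, and the Hessians there increase by $2\Gamma\,\mathrm{Id}$. Elsewhere the gradient changes by $O(\Gamma\delta')$. For $\Gamma$ large and then $\delta'$ small, \eqref{psi} is preserved and $\nabla^2\psi>\Lambda|\nabla\psi|\,\mathrm{Id}$ at each $y_i$. The function $\phi=e^{\rho\psi}$ satisfies the same inequality.

To prove \eqref{carl}, take a partition $\sum_l\chi_l^2=1$ on $\T$ such that $\chi_l$ is supported within distance $1/s$ of a point $t^l\in[0,2\pi]$ and $\sum_l|\chi_l'|^2\leq Cs^2$. Apply \eqref{FI} on $(-2\pi,4\pi)$ to the lift of $\chi_lw$ supported near $t^l$, with $\tau=sg(t^l)$. On this support, $\tau\Psi=s(\phi-e^{2\rho\max\psi})+O(1)$. Cancel the constant factor and sum over $l$. The commutators contribute $Cs^2\norm{e^{s\phi}w}^2$, which is absorbed by the left side. This proves \eqref{carl}.

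The estimate persists when $\phi$ is multiplied by a large constant, so we may also assume that $a\nabla\phi\cdot\nabla\phi\geq4$ in $\Omega$. Let $\mathcal F$ consist of the $2dJ$ functions so obtained. For small $\delta$, (ii) holds by continuity. So does (iii), with the function associated with $j$ and a vector $e$ such that $e\cdot(x-x')\geq d^{-1/2}|x-x'|$.
\end{proof}

We call \emph{weight} a function $\phi$ that differs from an element of $\mathcal F$ by a constant and vanishes somewhere in $\Omega$. Set $D=1+\max_{\phi\in\mathcal F}(\max\phi-\min\phi)$, so that $|\phi|\leq D-1$ for all weights. It is essential that \emph{$D$ does not depend on $b$ or $R$}.

\begin{prop}\label{p1}
For every weight $\phi$ and every solution $u$ of \eqref{eq1} with sources in $K$,
\begin{equation}\label{p1a}
\norm{e^{s\phi}u_s}_s\leq s^{2m}\norm{e^{s\phi}(F_s+f_s)}_s+e^{Ds}\norm u_{L^2(S\times(0,T))}.
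\end{equation}
\end{prop}
\begin{proof}
Let $\cH=L^2(\T;H^1(\cO))$, with the norm $\norm{\nabla V}+s\norm V$. We consider
\[
\cP_0=e^{-s\phi}P_0^*e^{s\phi},\qquad\cP=Q_s^{-1}e^{-s\phi}(P^*-\gamma_s)e^{s\phi}Q_s
\]
in variational form, as maps from $\{V\in\cH:\partial_tV\in\cH'\}$ to $\cH'$. That is,
\[
\langle\cP V,W\rangle=-\langle\partial_tV,W\rangle+\int_{\cO\times\T}\big(a^-(\nabla+s\nabla\phi)V+A^-V\big)\cdot(\nabla-s\nabla\phi)W+\int_{\cO\times\T}\big((\mu-\gamma_s)^-V\big)W.
\]
For $\cP_0$, replace $a^-$ by $a$ and omit $A$, $\mu$ and $\gamma_s$. Lemma \ref{l1}, \eqref{adm} and \eqref{eta} give
\begin{equation}\label{pert}
\norm{\cP-\cP_0}_{\cH\to\cH'}\leq s^{-1+o(1)}.
\end{equation}

\noindent\textbf{Step 1.} We construct a linear map $g\mapsto(V,k)$ from $\cH'$ to $\cH\times L^2(\omega\times\T)$ such that
\begin{equation}\label{right}
\cP V=g+k,\qquad\norm V_\cH\leq Cs^{1/2}\norm g_{\cH'},\qquad\norm k\leq Cs\norm g_{\cH'}.
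\end{equation}
By \eqref{pert} and a Neumann series, it suffices to do so for $\cP_0$. For a large constant $\Gamma$, the spatial form of $\cP_0+\Gamma s^2$ is coercive on $\cH$, uniformly in $s$. Hence $(\cP_0+\Gamma s^2)^{-1}:\cH'\to\cH$ is uniformly bounded. Put $V_1=(\cP_0+\Gamma s^2)^{-1}g$ and $g_1=\Gamma s^2V_1$. Then $\cP_0V_1=g-g_1$ and $\norm{g_1}\leq Cs\norm g_{\cH'}$.

For $w$ as in \eqref{carl}, the functional $(e^{s\phi}P_0w,\,s^{3/2}e^{s\phi}w|_{\omega\times\T})\mapsto\langle g_1,e^{s\phi}w\rangle$ has norm at most $Cs^{-3/2}\norm{g_1}$. Its Riesz representative in the closure of the set of these pairs provides $V_2$ and $k$, linear in $g_1$, with
\[
\langle e^{s\phi}V_2,P_0w\rangle=\langle e^{s\phi}(g_1+k),w\rangle,\qquad s^{3/2}\norm{V_2}+\norm k\leq C\norm{g_1}.
\]
The operator $P_0+1$ maps these $w$ onto $L^2(\cO\times\T)$. Therefore $e^{s\phi}V_2$ equals the variational solution $v$ of $(P_0^*+1)v=e^{s\phi}(g_1+k+V_2)$. Thus $\cP_0V_2=g_1+k$, and
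\[
\norm{V_2}_\cH\leq Cs^{-1}\norm{g_1+k+\Gamma s^2V_2}\leq Cs^{-1/2}\norm{g_1}.
\]
The function $V=V_1+V_2$ has the required properties.

\medskip
\noindent\textbf{Step 2.} Let $\norm g_{L^2(\T;Y)}=1$, extend $g$ by zero to $\cO$, and take $V$ from \eqref{right}. Then $\norm V_\cH\leq C$ and $\cP V=g$ in $\Omega\times\T$. We show that $V$ is regular in the interior.

The operator $a^-(x)$ is coercive on $L^2(\T)^d$ by Lemma \ref{l1}, its spatial derivatives up to order $m+1$ are bounded, and $\partial_t$ is skew-adjoint. Let $\mathcal L=-\partial_t-\nabla\cdot(a^-\nabla\,\cdot\,)$. The energy estimate for spatial difference quotients gives
\[
\norm W_{L^2H^{j+1}}\leq C\big(\norm{\mathcal LW}_{L^2H^{j-1}}+\norm W_{L^2H^j}\big),\qquad1\leq j\leq m+1,
\]
for $W$ supported in $\operatorname{supp}\zeta\times\T$. On this set, $\cP-\mathcal L$ is of first order in $x$, and its operator-valued coefficients are $O(s^2)$ in $C^m$. Taking $W=\zeta^{j+1}V$, we find inductively
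\[
\norm{\zeta^{j+1}V}_{L^2H^{j+1}}\leq C+Cs^2\big(\norm{\zeta^jV}_{L^2H^j}+\norm{\zeta^{j-1}V}_{L^2H^{j-1}}\big).
\]
Hence $\norm V_{L^2(\T;Y)}\leq s^{2m}$. Near $K$ we also have $V\in L^2H^{m+2}$, and $\partial_tV\in L^2H^m$ by the equation.

\medskip
\noindent\textbf{Step 3.} The function $v=e^{s\phi}Q_sV$ solves
\[
(P^*-\gamma_s)v=e^{s\phi}Q_s(g+k)\mbox{ in }\cO\times\T,\qquad(a\nabla v+Av)\cdot\nu=0\mbox{ on }\partial\cO\times\T.
\]
Since $q_s\leq1$, parabolic regularity gives $\norm v_{H^{2,1}(\cO\times\T)}\leq Cs^2e^{(D-1)s}$. Insert $v$ into \eqref{green}. As $k=0$ in $\Omega$ and the boundary integrand vanishes outside $S$, the trace theorem yields
\[
|\langle Q_se^{s\phi}u_s,g\rangle|\leq s^{2m}\norm{e^{s\phi}(F_s+f_s)}_s+e^{Ds}\norm u_{L^2(S\times(0,T))}.
\]
Taking the supremum over $g$ proves \eqref{p1a}.
\end{proof}

\subsection{Approximate solutions of the adjoint equation}

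The next construction lets us absorb the source term in \eqref{p1a}.

\begin{prop}\label{p2}
There is $\Lambda$, depending only on $a$, for which the weights of Lemma \ref{l2} have the following property. Let $\phi$ be a weight, let $x,x'\in B_j$, let $n\in\mathbb Z$ with $|n|\leq4s^2$, and let $\ell$ be an affine function with $|\ell|+|\nabla\ell|\leq2$ on $B_j$. Then there is a smooth function $W$, supported in $B(y_j,2\delta)\times\T$, such that
\begin{gather}
W(x,t)=\ell(x)e^{int},\qquad W(x',\cdot)=0\ \mbox{ if }\ell(x')=0,\label{p2a}\\
q_s(n)\norm W_s^*\leq s^{m+1},\qquad q_s(n)\norm{e^{-s\phi}(P^*-\gamma_s)(e^{s\phi}W)}_s^*\leq s^{-3m-4}.\label{p2b}
\end{gather}
The threshold $s_0$ is independent of $x,x',n$ and $\ell$.
\end{prop}
\begin{proof}
Use orthonormal coordinates $z$ centered at $x$, in which $x'\in\{z_d=0\}$. Put $\tau=n/s^2\in[-4,4]$ and $L=8m+14$. For smooth $\Phi$ and $w$,
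\begin{equation}\label{conj}
e^{-int-s\Phi}(P^*-\gamma_s)(e^{int+s\Phi}w)=-s^2(a\nabla\Phi\cdot\nabla\Phi+i\tau)w-s\mathcal Tw+P^*w,
\end{equation}
where
\[
\mathcal Tw=2a\nabla\Phi\cdot\nabla w+\big(\partial_t\Phi+\nabla\cdot(a\nabla\Phi)+A\cdot\nabla\Phi+R\eta_s'\big)w.
\]

\noindent\textbf{Step 1.} We construct the phase. Let $p=\nabla\phi(x)$ and $a_0=a(x,t)$. Choose a unit vector $e\perp p$ such that $e_d\in\operatorname{span}(p,e)$. Define the following functions of $t$:
\[
k_1=\frac{\tau}{2a_0p\cdot p},\qquad k_2=\Big(\frac{(1-k_1^2)\,a_0p\cdot p}{a_0^{-1}e\cdot e}\Big)^{1/2},\qquad\xi=(1-ik_1)p+ik_2a_0^{-1}e,\qquad Z=a_0\xi.
\]
Lemma \ref{l2}(ii) gives $|k_1|\leq1/2$, so $k_2$ is comparable to $|p|$. A direct computation gives $\re\xi=p$ and $a_0\xi\cdot\xi=-i\tau$. Moreover,
\[
\re Z_d=a_0p\cdot e_d,\qquad\im Z_d+k_1\re Z_d=k_2\,e\cdot e_d.
\]
If $e\cdot e_d$ is small, then $e_d$ is close to $\pm p/|p|$ and the first quantity has modulus at least $c|p|$. Otherwise the second one does. Hence $|Z_d|\geq c|p|$ and $|Z|\leq C|p|$, with constants depending only on $a$. Gevrey classes are stable under composition with analytic functions, so $k_1$, $k_2$ and $1/Z_d$ satisfy Gevrey bounds of order $\sigma$, uniformly in all parameters.

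If $f$ is a homogeneous polynomial of degree $l-1$ in $z$, then
\begin{equation}\label{inv}
g(z)=\frac{z_d}{Z_d}\int_0^1f\Big(z-\vartheta\frac{z_d}{Z_d}Z\Big)\d\vartheta
\end{equation}
is homogeneous of degree $l$, vanishes on $\{z_d=0\}$ and solves $Z\cdot\nabla g=f$. We seek
\[
\Phi=\phi(x)+\xi\cdot z+\sum_{l=2}^L\Phi_l(z,t),
\]
with $\Phi_l$ homogeneous of degree $l$ in $z$. The Taylor term of degree $l-1$ of $a\nabla\Phi\cdot\nabla\Phi$ is $2Z\cdot\nabla\Phi_l$, plus terms that involve only the lower degree parts of $\Phi$. Using \eqref{inv} successively, we achieve $a\nabla\Phi\cdot\nabla\Phi+i\tau=O(|z|^L)$.

The equation for $\Phi_2$ is $2Z\cdot\nabla\Phi_2=-((z\cdot\nabla)a)(x,t)\xi\cdot\xi$. Thus $|\Phi_2|\leq C_1|p||z|^2$, with $C_1$ depending only on $a$. Take $\Lambda=2C_1+2$. By Lemma \ref{l2}(ii) and Taylor's formula, there are uniform constants $c>0$ and $\delta_1\in(0,\delta)$ such that
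\begin{equation}\label{gauss}
\re\Phi-\phi\leq-|p||z|^2+C|z|^3\leq-c|z|^2,\qquad|z|\leq\delta_1.
\end{equation}

\noindent\textbf{Step 2.} We construct the amplitude $w=\sum_{l=0}^Ls^{-l}w_l$. Since $a\nabla\Phi=Z$ at $z=0$, formula \eqref{inv} also lets us solve, degree by degree,
\[
\mathcal Tw_l=P^*w_{l-1}+O(|z|^L),\qquad w_{-1}=0.
\]
Here $w_l$ is a polynomial of degree at most $L$ in $z$, and on $\{z_d=0\}$ we prescribe $w_0=\ell$ and $w_l=0$ for $l\geq1$. Let $\chi_1\in C_0^\infty(\{|z|<\delta_1\})$ equal $1$ for $|z|\leq\delta_1/2$, and set
\[
W=e^{int}e^{s(\Phi-\phi)}\chi_1w.
\]
Then \eqref{p2a} holds exactly, because $x$ and $x'$ lie in $\{z_d=0\}$.

\medskip
\noindent\textbf{Step 3.} We prove the estimates. The coefficients of $\Phi$ and $w_l$ are fixed polynomials in $k_1,k_2,1/Z_d$, in finitely many spatial derivatives of $a,A,\mu$ at $x$, in $R\eta_s'$, and in time derivatives of these functions. The phase does not involve $\eta_s$. By \eqref{adm}, \eqref{eta} and the product estimate, for $|\alpha|\leq m$ and $|z|\leq\delta_1$,
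\[
[\partial_z^\alpha(\Phi-\phi)(z,\cdot)]_s\leq C,\qquad[\partial_z^\alpha w(z,\cdot)]_s\leq s^{o(1)}.
\]
By \eqref{conj}, we have $e^{-s\phi}(P^*-\gamma_s)(e^{s\phi}W)=e^{int}e^{s(\Phi-\phi)}\mathcal R$, and Taylor's formula in the Banach algebra with norm $[\cdot]_s$ gives
\[
[\partial_z^\alpha\mathcal R(z,\cdot)]_s\leq s^{o(1)}\big(s^2|z|^{L-|\alpha|}+s^{-L}\big).
\]
This bound includes the terms with derivatives of $\chi_1$, which are supported in $|z|\geq\delta_1/2$. Lemma \ref{l1} and \eqref{gauss} show that, for each $z$,
\[
\norm{Q_s^{-1}e^{s(\Phi-\phi)(z,\cdot)}Q_s}\leq\exp\big(-cs|z|^2+b[(\Phi-\phi)(z,\cdot)]_s\big)\leq Ce^{-cs|z|^2}.
\]
Each spatial derivative of the exponential costs at most a factor $Cs$. We also have $Q_s^{-1}e^{int}=e^{int}/q_s(n)$ and $|z|^le^{-cs|z|^2}\leq Cs^{-l/2}$. The two quantities in \eqref{p2b} are therefore at most $s^{m+o(1)}$ and $s^{m+2-L/2+o(1)}=s^{-3m-5+o(1)}$, respectively.
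\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{t2}}

Write $\eps=\norm u_{L^2(S\times(0,T))}$, which we may assume finite. The proof has four steps.

\medskip
\noindent\textbf{Step 1.} We localize the configuration. Separated subsets of $K$ have bounded cardinality, and the pairs of ordered separated subsets with given cardinalities form a compact set. It thus suffices to prove \eqref{lin} uniformly near each such pair. Let $\{y_1,\ldots,y_J\}$ be its union, and apply Lemma \ref{l2} with $\Lambda$ from Proposition \ref{p2}. For nearby pairs, all points lie in the balls $B_j$, and each ball contains at most two of them. Adding points with zero amplitude if necessary, we write
\[
F_s=\sum_{j=1}^J\big(\lambda_j\delta_{x_j}+\lambda_j'\delta_{x_j'}\big),\qquad x_j,x_j'\in B_j,\qquad h_j=|x_j-x_j'|>0.
\]
The amplitudes here include the factor $\theta_s$, and primes do not denote derivatives. Uniformly in the points,
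\begin{equation}\label{equiv}
\Big\|\sum_j(c_j\delta_{x_j}+c_j'\delta_{x_j'})\Big\|_{Y'}\simeq\sum_j\big(|c_j+c_j'|+h_j|c_j|+h_j|c_j'|\big).
\end{equation}
The upper bound follows from the embedding of $Y$ into $C^1(\overline{B_j})$. The lower bound follows by testing with affine functions multiplied by cut-offs.

\medskip
\noindent\textbf{Step 2.} Let $\phi$ be a weight with $\phi\leq0$ at all the points $x_j,x_j'$. Put $\tilde u=e^{s\phi}u_s$, $\tilde f=e^{s\phi}f_s$ and $\tilde F=e^{s\phi}F_s$, and denote the amplitudes of $\tilde F$ by $\tilde\lambda_j,\tilde\lambda_j'$. Set
\[
\mathcal E=s^{m+1}\norm{\tilde f}_s+s^{-3m-4}\norm{\tilde u}_s,\qquad\mathcal N=\norm{(1-\Pi_{2s})F_s}_s.
\]
Since $|e^{s\phi(x_j)}-e^{s\phi(x_j')}|\leq Csh_j$, the equivalence \eqref{equiv} gives
\begin{equation}\label{high}
\norm{(1-\Pi_{2s})\tilde F}_s\leq Cs\mathcal N.
\end{equation}
For $W$ as in Proposition \ref{p2}, formula \eqref{green} with $v=e^{s\phi}W$ and the bounds \eqref{p2b} give
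\begin{equation}\label{test}
q_s(n)|\langle\tilde F,W\rangle|\leq\mathcal E,\qquad|n|\leq4s^2.
\end{equation}

First take $(x,x')=(x_j,x_j')$, with $\ell(x_j)=h_j$, $\ell(x_j')=0$ and $|\nabla\ell|=1$. Then $\langle\tilde F,W\rangle=h_j\int_\T\tilde\lambda_je^{int}\d t$. Sum the squares of \eqref{test} over $n$, and use \eqref{high} for the remaining modes. Doing the same with the two points exchanged, we get
\begin{equation}\label{dip}
h_j\norm{Q_s\tilde\lambda_j}_{L^2}+h_j\norm{Q_s\tilde\lambda_j'}_{L^2}\leq Cs(\mathcal E+\mathcal N).
\end{equation}
Next take $\ell=1$. Then
\[
\langle\tilde F,W\rangle=\int_\T(\tilde\lambda_j+\tilde\lambda_j')e^{int}\d t+\int_\T\tilde\lambda_j'(t)\big(W(x_j',t)-W(x_j,t)\big)\d t.
\]
The modulus of the last integral is at most $Ch_j\norm{Q_s\tilde\lambda_j'}_{L^2}\norm W_s^*$, which is controlled by \eqref{dip} and \eqref{p2b}. Summing over $n$ as before and using \eqref{equiv}, we obtain
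\[
\norm{\tilde F}_s\leq Cs^{m+3}(\mathcal E+\mathcal N).
\]
Now estimate $\norm{\tilde u}_s$ in $\mathcal E$ by Proposition \ref{p1}. The resulting multiple of $\norm{\tilde F}_s$ is $Cs^{m+3}s^{-3m-4}s^{2m}=C/s$, so it can be absorbed. Therefore
\begin{equation}\label{weighted}
\norm{\tilde F}_s\leq Cs^{2m+4}\norm{\tilde f}_s+Ce^{Ds}\eps+Cs^{m+3}\mathcal N\leq C\mathcal Z,\qquad\mathcal Z:=e^{Ds}(\eps+\norm{f_s}_s)+s^{m+3}\mathcal N.
\end{equation}
Here we used that multiplication by $e^{\pm s\phi}$ has norm at most $Cs^me^{(D-1)s}$ on $Y'$.

\medskip
\noindent\textbf{Step 3.} We remove the weight. Given $j$, Lemma \ref{l2}(iii) provides a weight as in Step 2 with $\phi(x_j)=0$. By \eqref{weighted} and \eqref{equiv},
\[
h_j\norm{Q_s\lambda_j}_{L^2}+\norm{Q_s(\lambda_j+e^{s\phi(x_j')}\lambda_j')}_{L^2}\leq C\mathcal Z.
\]
A second weight, vanishing at $x_j'$, gives $h_j\norm{Q_s\lambda_j'}_{L^2}\leq C\mathcal Z$. Since $|1-e^{s\phi(x_j')}|\leq Csh_j$ for the first weight, we deduce that $\norm{F_s}_s\leq Cs\mathcal Z$. Hence
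\begin{equation}\label{keyF}
\norm{F_s}_s\leq e^{2Ds}(\eps+\norm{f_s}_s)+s^{m+5}\mathcal N.
\end{equation}
Proposition \ref{p1} also gives $\norm{u_s}_s\leq e^{2Ds}(\eps+\norm{f_s}_s+\norm{F_s}_s)$. Consequently,
\begin{equation}\label{keyE}
E(s):=e^{-5Ds}\big(\norm{u_s}_s+\norm{F_s}_s\big)\leq\eps+\norm{f_s}_s+\mathcal N.
\end{equation}

\medskip
\noindent\textbf{Step 4.} We iterate in $s$. The function $E$ is bounded, because $q_s\leq1$, $0\leq\theta_s\leq1$ and $u,F\in L^2(t_0,T-t_0;Y')$. Choose $R=12D+2$. By \eqref{next},
\begin{equation}\label{fs}
\norm{f_s}_s\leq e^{-(2D+1)s}E(2s).
\end{equation}

Suppose that $\sigma<2$. Then $b$ is at our disposal, and we take $b=R$. For $|n|>4s^2$ we have $q_s(n)=e^{-bs}q_{2s}(n)$, so \eqref{next} gives
\[
\mathcal N\leq e^{-bs}\norm{F_s}_{2s}\leq e^{(1-b)s}\norm{F_{2s}}_{2s}\leq e^{-s}E(2s).
\]
Thus \eqref{keyE} becomes $E(s)\leq\eps+\frac12E(2s)$. Since $E$ is bounded, iteration yields $E(s)\leq2\eps$. In particular,
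\begin{equation}\label{fin1}
\norm{F_s}_s\leq2e^{5Ds}\eps.
\end{equation}

Suppose that $\sigma\geq2$, and put $M_0=\norm F_{L^2(0,T;Y')}$. The definition of $q_s$ gives $\mathcal N\leq\exp(-b(4^{1/\sigma}-1)s^{2/\sigma})M_0$. Hence $E(s)\leq\eps+M_0+\frac12E(2s)$, and so $E(s)\leq2(\eps+M_0)$. Inserting this into \eqref{fs} and \eqref{keyF}, we obtain
\begin{equation}\label{fin2}
\norm{F_s}_s\leq Ce^{2Ds}\eps+C\exp(-cs^{2/\sigma})M_0.
\end{equation}

Finally, $\chi F=\chi F_s$ for large $s$. By Lemma \ref{l1},
\[
\norm{\Pi_s(\chi F)}_{L^2(\T;Y')}\leq\norm{\chi F_s}_s\leq[\chi]_s\norm{F_s}_s\leq C\norm{F_s}_s.
\]
Together with \eqref{fin1} and \eqref{fin2}, this proves \eqref{lin} for $s\geq s_0$. The left side of \eqref{lin} increases with $s$, so the range $1\leq s\leq s_0$ follows by enlarging $C$.\qed

\subsection{Proof of Theorem \ref{t1}}\label{ss:t1}

Apply Theorem \ref{t2} to $u=u^1-u^2$, with $\chi=1$ on $I$. By \eqref{apriori}, the right side of \eqref{lin} is at most
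\[
\mathcal B(s)=C_2\big(e^{C_2s}\eps+\varrho(s)\big)
\]
for some constant $C_2$. For $\lambda\in H^r(0,T)$ we have
\begin{equation}\label{tail}
\norm{(1-\Pi_s)(\chi\lambda)}_{L^2}\leq Cs^{-2r}\norm\lambda_{H^r(0,T)}.
\end{equation}
Hence there is $s_1$ such that $\norm{\Pi_s(\chi\lambda_k^j)}_{L^2}\geq r_\star/2$ for all $s\geq s_1$.

Fix $k$, and take a cut-off $g\in C_0^\infty(B(x_k^1,\delta_0/2))$ equal to $1$ on $B(x_k^1,\delta_0/4)$. The larger ball contains no other point $x_i^1$ and at most one point $x_l^2$. If it contains no point $x_l^2$, testing $\Pi_s(\chi F)$ with $g$ gives $r_\star/2\leq C\mathcal B(s)$. If it contains one, we test with $g\ell$, where $\ell$ is affine, $|\nabla\ell|=1$, $\ell(x_l^2)=0$ and $\ell(x_k^1)=|x_k^1-x_l^2|$. This gives $|x_k^1-x_l^2|\,r_\star/2\leq C\mathcal B(s)$. In both cases,
\begin{equation}\label{dist}
\min\Big(\frac{\delta_0}2,\ \min_l|x_k^1-x_l^2|\Big)\leq C\mathcal B(s),\qquad s\geq s_1.
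\end{equation}
The same holds with the two configurations exchanged.

Assume $\eps>0$ and put $s_\eps=|\ln\eps|/(2C_2)$; if $\eps=0$, let $s\to\infty$ instead. In \eqref{dist}, take $s=s_1$ when $\sigma<2$ and $s=s_\eps$ when $\sigma\geq2$. Then $C\mathcal B(s)$ is bounded by the right side of \eqref{loc}, and it is less than $\delta_0/4$ if $\eps_0$ is small. By separation, the nearest point map is then a bijection between the two configurations. This proves $N_1=N_2$ and \eqref{loc}.

After relabeling, $g(x_k^1)=g(x_k^2)=1$. Testing with $g$ and using \eqref{tail}, we get
\[
\norm{\lambda_k^1-\lambda_k^2}_{L^2(I)}\leq C\mathcal B(s)+CMs^{-2r}.
\]
The choice $s=s_\eps$ gives \eqref{amp}.\qed

\subsection{Proof of Theorem \ref{t3}}

We may assume $y=0$. Put $\delta=\operatorname{dist}(0,\partial\Omega)/40$, and let $G(x,t)$ be the heat kernel of $\R^d$, extended by zero to $t\leq0$. If $A(t)=X'(t)e_1$, the solution in $\R^d$ with zero initial state and source $\lambda\delta_{he_1}$ is
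\begin{equation}\label{free}
\int_0^T\lambda(t')\,G\big(x+(X(t')-X(t)-h)e_1,\,t-t'\big)\d t'.
\end{equation}
Let $U_j$ be the difference of the solutions in $\R^d$ for the two sources being compared. The difference of the Neumann solutions is $U_j$ plus a solution of the homogeneous equation with zero initial state and Neumann data $-\partial_\nu U_j$. The energy estimate and the trace theorem give
\begin{equation}\label{corr}
\eps_j\leq C\sup_{\partial\Omega\times(0,T)}\big(|U_j|+|\nabla U_j|\big).
\end{equation}
In all the examples below, $\eps_j>0$ by the uniqueness contained in Theorem \ref{t1}.

\medskip
\noindent\textbf{Step 1.} We define the drift. For $\beta>0$ and rapidly increasing integers $n_j$ to be chosen, let
\[
\alpha_j=\exp(-\beta n_j^{1/\sigma}),\qquad X(t)=\sum_{j\geq1}\alpha_j\cos(n_jt),\qquad X_j(t)=\sum_{i<j}\alpha_i\cos(n_it).
\]
We require $\sum_j\alpha_j\leq\delta$. Since $n^l\exp(-\beta n^{1/\sigma}/2)\leq(2\sigma/\beta)^{\sigma l}(l!)^\sigma$, the function $X$ is of Gevrey order $\sigma$, and so is $A=X'e_1$.

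Fix $(x,t)\in\partial\Omega\times(0,T)$, and let $\partial$ be the identity or a first order spatial derivative. For complex $z$ with $|z|\leq\delta$, define
\[
H(z,t')=\lambda(t')\,\partial G\big(x+(z+X_j(t')-X(t))e_1,\,t-t'\big).
\]
We claim that $H$ is holomorphic in $z$ and uniformly bounded, and that
\begin{equation}\label{osc}
\Big|\int_0^TH(z,t')e^{ikt'}\d t'\Big|\leq C_je^{-c_0|k|^{1/2}},\qquad k\in\R.
\end{equation}
Here $c_0>0$ depends only on $\Omega,y,T,\lambda$, while $C_j$ may also depend on $n_1,\ldots,n_{j-1}$.

Indeed, for complex $w$ with $|w|\leq4\delta$, we have $(x+we_1)\cdot(x+we_1)=|x|^2(1+w')$ with $|w'|\leq0.21$. Thus $|\partial G(x+we_1,\tau')|\leq Ce^{-c_1/\tau}$ whenever $0<\tau\leq T$ and $\tau'\in\mathbb C$ satisfies $|\tau'-\tau|\leq\tau/2$. With $n_0=1$, we have $|X_j|\leq2\delta$ on the strip $|\im t'|\leq1/n_{j-1}$. By Cauchy's estimates, the $l$-th derivative in $t'$ of the kernel in $H$ is bounded, for $\tau=t-t'>0$, by
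\[
C\,l!\max(2/\tau,n_{j-1})^le^{-c_1/\tau}\leq C(l!)^2\big((2/c_1)^l+e^{n_{j-1}}\big).
\]
The kernel is flat at $t'=t$, and $\lambda$ is of Gevrey order $2$ with compact support. Hence $|\partial_{t'}^lH|\leq C_jC^l(l!)^2$ on $\R$, with $C$ independent of $j$, $\beta$ and the sequence. Integrating by parts $l$ times and optimizing in $l$ proves \eqref{osc}.

We now choose $n_j$ inductively, so large that
\begin{equation}\label{lac}
C_j\leq e^{c_0\sqrt{n_j}/4},\qquad\alpha_j\leq2^{-j}\delta e^{-n_{j-1}}.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We define the competing source. Fix a large $j$ and write $n=n_j$, $\alpha=\alpha_j$. Let $T_k$ be the Chebyshev polynomials, and set
\[
p(\vartheta)=1+2\sum_{k=1}^np_k\cos(k\vartheta),\qquad p_k=\frac1{2\pi}\int_0^{2\pi}T_k(\cos\vartheta+\alpha)\d\vartheta.
\]
The identity $\int_0^{2\pi}p(\vartheta)f(\cos\vartheta)\d\vartheta=\int_0^{2\pi}f(\cos\vartheta+\alpha)\d\vartheta$ holds for $f=T_0,\ldots,T_n$, hence for all polynomials of degree at most $n$. For these polynomials it follows that
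\begin{equation}\label{mom}
\int_0^{2\pi}p(\vartheta)f(\cos\vartheta-\alpha)\d\vartheta=\int_0^{2\pi}f(\cos\vartheta)\d\vartheta.
\end{equation}
For $1\leq k\leq n$, the function $T_k(\cos\vartheta)$ has mean zero and $|T_k'|\leq Ck^2$ on $[-1,1+n^{-2}]$. Therefore $|p_k|\leq Ck^2\alpha$. Define
\[
y_j=\alpha^2e_1,\qquad\lambda_j(t)=\lambda(t)p(nt).
\]
Since $\alpha$ decays faster than every power of $n$, we have $0\leq p\leq2$ for large $j$, and $\lambda_j\to\lambda$ in $C_0^\infty(0,T)$.

\medskip
\noindent\textbf{Step 3.} We estimate the data. In \eqref{free}, drop the terms of $X(t')$ with index larger than $j$. Since $\partial_zH$ is bounded for $|z|\leq\delta/2$, the error is $O(e^{-n})$ by \eqref{lac}. Thus
\[
\partial U_j(x,t)=\int_0^T\mathcal D(nt',t')\d t'+O(e^{-n}),\qquad\mathcal D(\vartheta,t')=H(\alpha\cos\vartheta,t')-p(\vartheta)H(\alpha(\cos\vartheta-\alpha),t').
\]
Expand $\mathcal D(\vartheta,t')=\sum_{l\in\mathbb Z}\mathcal D_l(t')e^{il\vartheta}$. By \eqref{mom}, the Taylor polynomial of degree $n$ of $H(\cdot,t')$ does not contribute to $\mathcal D_0$. Hence $|\mathcal D_0|\leq C(2\alpha/\delta)^n\leq Ce^{-n}$. For $l\neq0$, Fubini's theorem and \eqref{osc} give
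\[
\Big|\int_0^T\mathcal D_l(t')e^{ilnt'}\d t'\Big|\leq3C_je^{-c_0|ln|^{1/2}}.
\]
Summing over $l$ and using \eqref{corr} and \eqref{lac}, we find $\eps_j\leq\exp(-c_0\sqrt{n_j}/2)$ for large $j$. Consequently,
\[
|y_j|=\exp(-2\beta n_j^{1/\sigma})\geq\exp\big(-2\beta(2/c_0)^{2/\sigma}|\ln\eps_j|^{2/\sigma}\big).
\]
Since $c_0$ does not depend on $\beta$, we can choose $\beta$ so that $2\beta(2/c_0)^{2/\sigma}\leq c$. Discarding finitely many $j$ proves (i).

\medskip
\noindent\textbf{Step 4.} For (ii), take $X=0$ and $\lambda_j=\lambda\,(1+j^{-r}\cos(jt))$. These functions are bounded in $H^r(0,T)$, and $\norm{\lambda_j-\lambda}_{L^2}\geq cj^{-r}$ for large $j$. The estimate \eqref{osc} now holds with a fixed constant, so \eqref{corr} gives $\eps_j\leq Ce^{-c_0\sqrt j}$. This is the first assertion.

For the second, take $\lambda_j(t)=\lambda(t)+j^{1/2-r}\lambda(j(T-t))$, with $\lambda$ extended by zero. The perturbation is bounded in $H^r(0,T)$, its $L^2$ norm is $j^{-r}\norm\lambda_{L^2}$, and it is supported in $(T-T/j,T)$. The Gaussian decay of $G$ and \eqref{corr} give $\eps_j\leq Ce^{-cj}$, which completes the proof.\qed

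\section{Conclusion}

For separated interior point sources, an arbitrarily small part of the boundary gives the same stability rates as the whole boundary, even with an unknown initial state and sources that stay active. What limits the recovery of the locations is the regularity of the coefficients in time: Lipschitz stability holds below Gevrey order two and can fail at that order. Two questions are not settled here. We have not treated configurations without a separation condition. We also have not determined the rate for the amplitudes up to the ends of the observation period, where Theorem \ref{t3} shows that it cannot be better than $|\ln\eps|^{-r}$.

\begin{thebibliography}{99}

\bibitem{ABE} M. Andrle, F. Ben Belgacem and A. El Badia, Identification of moving pointwise sources in an advection-dispersion-reaction equation, \emph{Inverse Problems} 27 (2011), 025007.

\bibitem{AE} M. Andrle and A. El Badia, Identification of multiple moving pollution sources in surface waters or atmospheric media with boundary observations, \emph{Inverse Problems} 28 (2012), 075009.

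\bibitem{DL} L. Davron and P. Lissy, Exact output tracking for the one-dimensional heat equation and applications to the interpolation problem in Gevrey classes of order 2, arXiv:2511.07326.

\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007), 193--224.

\bibitem{EH} A. El Badia and T. Ha-Duong, On an inverse source problem for the heat equation. Application to a pollution detection problem, \emph{J. Inverse Ill-Posed Probl.} 10 (2002), 585--599.

\bibitem{FLL} S. Filippas, C. Laurent and M. L\'eautaud, Unique continuation for Schr\"odinger operators with partially Gevrey coefficients, arXiv:2401.14820.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{Ho} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

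\bibitem{HJKT} K. Huang, B. Jin, Y. Kian and F. Triki, Stability estimates for the inverse problem of reconstructing point sources in parabolic equations, arXiv:2603.09099.

\bibitem{IY} O. Yu. Imanuvilov and M. Yamamoto, Carleman inequalities for parabolic equations in Sobolev spaces of negative order and exact controllability for semilinear parabolic equations, \emph{Publ. Res. Inst. Math. Sci.} 39 (2003), 227--274.

\bibitem{KY} V. Komornik and M. Yamamoto, Estimation of point sources and applications to inverse problems, \emph{Inverse Problems} 21 (2005), 2051--2070.

\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{LW} Q. L\"u and Y. Wang, Stability estimates for the inverse recovery of drift and diffusion point sources in stochastic parabolic equations, arXiv:2609.14009.

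\bibitem{Mi} L. Miller, A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups, \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010), 1465--1485.

\bibitem{QY} L. Qiu and S. Yu, Optimal-transport stability of inverse point-source problems for elliptic and parabolic equations, arXiv:2512.21821.

\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.

\end{thebibliography}

\end{document}
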